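\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\branchpi}{\operatorname{branch-\pi}}
\newcommand{\cC}{\mathcal C}

\title[Induced packing branchwidth and $\chi$-boundedness]
{Induced packing branchwidth and $\chi$-boundedness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Induced $H$-packing branchwidth limits the number of pairwise anticomplete
induced copies of $H$ that cross a cut of a branch decomposition. The case
$H=P_2$ is sim-width. Nikabadi and Rz\k{a}\.zewski proved that a bound on this
parameter implies $\chi$-boundedness when $H$ is a subdivided claw or a broom.

We give a short, self-contained proof that treats all subdivided stars at
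once. It uses Ramsey's theorem, but neither Burling graphs nor any earlier
$\chi$-boundedness theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A \emph{branch decomposition} of a graph $G$ is a tree $T$ with leaf set $V(G)$
whose other nodes have degree three. Each edge $e$ of $T$ \emph{displays} a cut
of $G$, namely the partition of $V(G)$ given by the two components of $T-e$.
A subgraph \emph{crosses} a cut if it has a vertex on each side. For a graph
$H$, the \emph{induced $H$-packing branchwidth} $\branchpi_H(G)$ is the least
$k$ for which $G$ has a branch decomposition with no displayed cut crossed by
$k+1$ pairwise anticomplete induced copies of $H$. It is zero if $|V(G)|\le1$.
Nikabadi and Rz\k{a}\.zewski~\cite{NR} introduced this parameter as an
extension of sim-width~\cite{KKST}, which is $\branchpi_{P_2}$.

A class is \emph{$\chi$-bounded} if the chromatic number of its members is
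bounded in terms of their clique number. Oum asked whether graphs of bounded
sim-width have this property; see~\cite{NR} and~\cite[Problem~5.5]{ABC}. The
main theorem of~\cite{NR} says that $\{G\mid\branchpi_H(G)\le k\}$ is
$\chi$-bounded whenever $H$ is a subdivided claw or a broom, which answers the
question. According to~\cite{NR}, the sim-width case was also settled by
Bria\'nski, Giocanti, Legrand-Duchesne, Micek, Oum, and Walczak.

The proof in~\cite{NR} first shows that large chromatic number can be found in
a ball of radius two. This takes separate arguments for five families of trees.
They rely on Scott's theorem~\cite{Scott}, on theorems of Chudnovsky, Scott,
and Seymour~\cite{CSS3,CSS5}, and on results about coarse treewidth. The proof
then constructs Burling graphs of large width and applies the theorem of
Abrishami et al.~\cite{Burling} on Burling graphs in $2$-controlled classes.

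\subsection{Our results}
We prove the theorem without any of these results. A \emph{subdivided star}
consists of one or more paths of positive length, its \emph{arms}, that share
one end and are otherwise disjoint. Subdivided claws (three arms) and brooms
(at most one arm longer than an edge) are special cases.

\begin{theorem}\label{thm:main}
For every subdivided star $H$ and every integer $k\ge0$, the class
$\{G\mid\branchpi_H(G)\le k\}$ is $\chi$-bounded.
\end{theorem}

The gain in generality is modest: the arguments of~\cite{NR} also apply when
some arm has length at least three, and stars with four or more arms of length
two are among the few cases left out there. Our contribution is the proof. We
do not compute a binding function.

We assume that the theorem fails and consider the least radius $\rho$ at which
large chromatic number can always be found in a ball. After showing that $\rho$
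exists, we use its minimality to grow arms of any length
(Lemma~\ref{lem:legs}). This one lemma replaces the distinction between
families of trees. If $\rho\ge3$, we join many vertices to a set of large
chromatic number by pairwise anticomplete chains of copies of $H$, and one cut
is crossed by many of the chains. If $\rho=2$, we read the crossing copies off
a sequence of nested covers.

Several ingredients come from earlier work. Studying the chromatic number of
balls is the method of Scott~\cite{Scott}, and Lemma~\ref{lem:local} is a
special case of his theorem. Lemma~\ref{lem:basic}(c) is the path argument of
Gy\'arf\'as~\cite{Gyarfas}. The nested covers in Section~\ref{sec:two} are the
\emph{cables} of Chudnovsky, Scott, and Seymour~\cite[4.1]{CSS3}, and the use
of a maximum clique in Lemma~\ref{lem:multicover} is from~\cite[2.1]{CSS3}.
From~\cite{NR} we take the reduction to arms of equal length, the use of spans
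and layers in Section~\ref{sec:finite}, the choice of crossing copies in
reverse order from nested sets, and the subdivided biclique as an obstruction.
The last step of our proof plays the role of the graphs $J_m$ of that paper.
All of these ingredients are proved below in the form we need.

\section{Preliminaries}

\paragraph{Graphs.}
Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. A \emph{copy} always
means an induced copy. We write $\chi(X)$ for $\chi(G[X])$, and $B(X,d)$ for
the set of vertices at distance at most $d$ from $X$. Thus $N[X]=B(X,1)$, and
$B(v,d)$ is the \emph{ball} of radius $d$ around a vertex $v$. Two sets are
\emph{anticomplete}, or \emph{miss} each other, if they are disjoint and no
edge joins them. They are \emph{complete} if they are disjoint and all edges
between them are present. A set $D$ \emph{covers} a set $C$ disjoint from it if
every vertex of $C$ has a neighbor in $D$.

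The \emph{layers} of a connected graph from a vertex $x$ are the sets
$\Lambda_j$ of vertices at distance $j$ from $x$. Since edges join equal or
consecutive layers, some layer has at least half the chromatic number of the
graph.

The graph $Q^{(r)}$ arises from $Q$ by turning each edge into a path of length
$r$. Deleting the center of $K_{1,m}^{(r)}$ leaves $m$ paths on $r$ vertices,
its \emph{legs}. The first vertex of a path is its \emph{head}, and the other
vertices form its \emph{tail}. The head of a leg is its vertex adjacent to the
center.

\smallskip
\paragraph{Branch decompositions.}
Deleting a leaf and suppressing the resulting node of degree two shows that
$\branchpi_H$ is monotone under induced subgraphs. We also need the following
standard fact.

\begin{lemma}\label{lem:balanced}
For every set $W$ of at least two vertices, every branch decomposition displays
a cut with at least $|W|/3$ vertices of $W$ on each side.
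\end{lemma}
\begin{proof}
Otherwise, orient each edge of the tree towards the side with more than
$2|W|/3$ vertices of $W$, and take a sink. It is not a leaf, as $|W|\ge2$. So
$W$ is the union of three sets of size less than $|W|/3$, a contradiction.
\end{proof}

\paragraph{Ramsey's theorem.}
We use it directly and in the following product form.

\begin{lemma}\label{lem:array}
For all $m,\omega\ge1$ there is $M$ such that, in a graph with clique number at
most $\omega$, every $M\times M$ array of distinct vertices has an $m\times m$
subarray whose entries form an independent set.
\end{lemma}
\begin{proof}
Assume $m>\omega$, take $M\gg M'\gg m$, and keep $M'$ columns. Color each pair
of rows by the labeled graph induced on its entries, and keep $m$ rows whose
pairs have the same color. Then do the same with the columns. Now all
$2\times2$ subarrays induce the same labeled graph. If this graph had an edge,
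then a row, a column, or one of the two diagonals would be a clique of size $m$.
\end{proof}

\section{\texorpdfstring{$\chi$}{Chi}-boundedness}

Let $H_0$ be a subdivided star with $s$ arms, the longest of length $r$. Every
edge of $H=K_{1,s}^{(r)}$ lies in a copy of $H_0$. Hence every crossing copy of
$H$ contains a crossing copy of $H_0$, and $\branchpi_H\le\branchpi_{H_0}$. It
therefore suffices to prove Theorem~\ref{thm:main} for $H$.

Fix $s,r\ge1$ and $k\ge0$, let $h=|V(H)|=sr+1$, and suppose that
$\cC=\{G\mid\branchpi_H(G)\le k\}$ is not $\chi$-bounded. Let $\omega$ be least
such that the members of $\cC$ with clique number at most $\omega$ have
unbounded chromatic number. Let $\tau$ bound the chromatic number of the
members with clique number less than $\omega$.

\subsection{Large sets and the control radius}

To avoid a hierarchy of constants, we use the standard ultraproduct convention.
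Fix a nonprincipal ultrafilter on $\mathbb N$; ``for almost all $n$'' means for
all $n$ in some member of it. A sequence of numbers is \emph{bounded} if it is
below some constant for almost all $n$, and \emph{unbounded} otherwise. A
\emph{counterexample} is a sequence $G=(G_n)$ of members of $\cC$ with clique
number at most $\omega$ and unbounded chromatic number. By assumption,
counterexamples exist.

We treat a counterexample as a single graph. A vertex, set, map, or cut of $G$
is a sequence of such objects, one for each $G_n$. Operations are performed
termwise, and a relation holds if it holds for almost all $n$. Thus a statement
that does not involve boundedness is true in $G$ exactly when it is true in
almost all $G_n$. Only such statements will be used to define sets and maps.
Displayed cuts refer to a fixed branch decomposition $T$ witnessing
$\branchpi_H(G)\le k$.

A set $X$ is \emph{finite} if $|X|$ is bounded, \emph{small} if $\chi(X)$ is
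bounded, and \emph{large} if it is not small. We use the following facts
without comment. A finite union of small sets is small. If $X$ is large, then
$G[X]$ is again a counterexample, has a large component, and contains a clique
of size $\omega$. Every $N[v]$ is small, since $\chi(N(v))\le\tau$.

\begin{lemma}\label{lem:basic}
The following hold in every counterexample.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all parts of a partition are small, then one constant bounds all their
chromatic numbers.
\item For every real function $w$ on a large set $X$, there is a large
$X'\subseteq X$ such that $w(v)$ is bounded for all $v\in X'$ or unbounded for
all $v\in X'$.
\item If $X$ is large and $G[X]$ is connected, then for every constant $m\ge1$,
every $a\in X$ is the head of an induced $m$-vertex path in $G[X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), consider a part of maximum chromatic number in each $G_n$.

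For (b), let $t$ be the least value of $w$ with
$\chi(\{w\le t\})\ge\chi(X)/2$. Then also $\chi(\{w\ge t\})\ge\chi(X)/2$. Take
the first set if $t$ is bounded, and the second otherwise.

For (c), let $m\ge2$, and take a large component $X'$ of
$G[X\setminus N[a]]$. Some $a'\in X\cap N(a)$ has a neighbor in $X'$. Apply
induction on $m$ to $a'$ and $X'\cup\{a'\}$, and prepend $a$.
\end{proof}

The proof of Theorem~\ref{thm:main} consists of three propositions.

\begin{proposition}\label{prop:finite}
Every counterexample has a large ball of radius $8r+2$.
\end{proposition}

We may therefore define the \emph{control radius} $\rho$ as the least constant
such that every counterexample has a large ball of radius $\rho$.

\begin{proposition}\label{prop:three}
The control radius is at most two.
\end{proposition}

\begin{proposition}\label{prop:two}
The control radius is not two.
\end{proposition}

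\begin{proof}[Proof of Theorem~\ref{thm:main}]
Counterexamples exist and their balls of radius one are small, so $\rho\ge2$.
This contradicts Propositions~\ref{prop:three} and~\ref{prop:two}.
\end{proof}

\subsection{Finite-radius control}\label{sec:finite}

We first find one copy of $H$ when all balls are small.

\begin{lemma}\label{lem:local}
A counterexample $G$ whose balls of radius $r+1$ are small contains a copy
of~$H$.
\end{lemma}
\begin{proof}
Let $\ell$ be a sufficiently large constant, and let $C_0=V(G)$. For
$i=1,\dots,\ell$, take a large component of $G[C_{i-1}]$ and its layers from a
vertex $x_i$. Some layer $\Lambda_j$ is large, and then $j>r+1$. Put
\[
 Z_i=\Lambda_0\cup\dots\cup\Lambda_{j-2},\qquad D_i=\Lambda_{j-1},\qquad
 C_i=\Lambda_j\setminus B_G(x_i,r+1).
\]
Then $C_i$ is large and covered by $D_i$, while $Z_i$ is connected, covers
$D_i$, and misses $C_i$.

Choose $c\in C_\ell$ and neighbors $p_i\in D_i$ of $c$. The set $Z_i$ misses
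$c$, and it misses $Z_j\cup\{p_j\}$ for $j>i$. Each $p_i$ is at distance more
than $r$ from each $x_j$. Hence, if $p_i$ has a neighbor in $Z_j$, then a
shortest path from $p_i$ to $x_j$ through $Z_j$ is an induced path of length
more than $r$.

By Ramsey's theorem and the bound on the clique number, there are $s+1$ indices
whose vertices $p_i$ are pairwise nonadjacent, and such that $p_i$ has a
neighbor in $Z_j$ either for all pairs $i<j$ of them or for none. In the first
case, the earliest $p_i$ is the center of a copy of $H$ with legs in the later
sets $Z_j$. In the second case, $c$ is the center of a copy of $H$ with legs in
the sets $\{p_i\}\cup Z_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that all balls of radius $8r+2$ in a counterexample $G$ are small. By
Lemma~\ref{lem:local}, every large set contains a copy of $H$. This implies:
\begin{itemize}
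\item[$(*)$] If a large set is partitioned into any number of parts so that
each copy of $H$ in it lies within one part, then some part is large.
\end{itemize}
Indeed, otherwise we can color every part properly from one finite palette, by
Lemma~\ref{lem:basic}(a). No color class contains a copy of $H$, yet one of
them is large.

The set $U$ of vertices lying in copies of $H$ is large, since its complement
contains no copy. The \emph{span} of a copy is the least subtree of $T$
containing its vertices. For $v\in U$, let $S_v$ be the union of the spans of
the copies containing $v$; this is a subtree. Define a graph $J$ on $U$ by
joining distinct $u,v$ if $S_u$ meets $S_v$ and their distance in $G$ is at
most $4r+1$. Every copy of $H$ is a clique of $J$.

For $W\subseteq U$, let $a(W)$ be the largest size of a set $I\subseteq W$ that
is independent in $J$ and whose subtrees $S_v$ have a common node $x$. Then
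$a(U)\le3k$. To see this, choose for each $v\in I$ a copy containing $v$ whose
span contains $x$. As $H$ has diameter at most $2r$, these copies are pairwise
anticomplete. Each crosses the cut of one of the at most three edges at $x$.

Choose a large $W\subseteq U$ with $a(W)$ minimum, and take layers in every
component of $J[W]$. The union of the even layers or that of the odd layers is
large. By $(*)$, some layer $\Lambda_j$ of some component is large, and $j\ge2$
because balls of radius $4r+1$ are small. Let
$Z=\Lambda_0\cup\dots\cup\Lambda_{j-2}$ in this component. Since $J[Z]$ is
connected, $S=\bigcup_{z\in Z}S_z$ is a subtree of $T$.

Let $Y_0$ consist of those $y\in\Lambda_j$ for which $S_y$ meets $S$. If a
nonempty set $I$ is counted by $a(Y_0)$, then by the Helly property of subtrees,
its subtrees have a common node in $S$, and hence in some $S_z$ with $z\in Z$.
As $I\cup\{z\}$ is independent in $J$, we get $a(Y_0)<a(W)$. So $Y_0$ is small.

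Partition the vertices $y\in\Lambda_j\setminus Y_0$ according to the component
of $T-V(S)$ that contains $S_y$. By $(*)$, the part $Y$ of some component $T'$
is large. Let $x$ be the node of $S$ adjacent to $T'$. Each $y\in Y$ starts a
path $y,b,z$ of $J$ with $z\in Z$. The subtree $S_b$ meets both $T'$ and $S$,
so it contains $x$. Let $I$ be a maximal subset of $\{v\in U\mid x\in V(S_v)\}$
that is independent in $J$. Then $|I|\le3k$, and every $y\in Y$ is within
distance two of $I$ in $J$. Thus $Y\subseteq B_G(I,8r+2)$ is small, a
contradiction.
\end{proof}

\subsection{Heavy sets and legs}

Call a counterexample \emph{tight} if all its balls of radius $\rho-1$ are
small. By the minimality of $\rho$, tight counterexamples exist. If $G$ is
tight, then so is $G[X]$ for every large $X$.

In a tight counterexample, a set $A$ is \emph{heavy} if $B(A,\rho-1)$ is large,
and \emph{light} otherwise. Finite sets are light, and so are finite unions of
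light sets. The next lemma grows paths from heavy sets, with unwanted edges
possible only at their heads.

\begin{lemma}\label{lem:legs}
Let $G$ be tight, let $m$ be a constant, let $A_1,\dots,A_m$ be heavy sets, not
necessarily distinct, and let $F$ be a finite set. Then $G-F$ has disjoint
induced $r$-vertex paths $P_1,\dots,P_m$ such that the head of $P_i$ is in
$A_i$, and the tail of $P_i$ misses $F$ and all $P_j$ with $j\ne i$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Delete $F$ from every
$A_i$. Let $d=\rho-1\ge1$ and $t=\chi(B(A_m,d))/m$, so $t$ is unbounded. For
$i<m$, take a maximal $A_i'\subseteq A_i$ with $\chi(B(A_i',d))\le t$. This set
is heavy: either it equals $A_i$, or adding one small ball to $B(A_i',d)$
raises the chromatic number above $t$.

Put $W=F\cup A_1'\cup\dots\cup A_{m-1}'$. The set $B(A_m,d)\setminus B(W,d)$ has
chromatic number at least $t-\chi(B(F,d))$, so it has a large component $C$.
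Take a path $R$ of length at most $d$ from some $a\in A_m$ to $C$. Every vertex
of $C\cup V(R)$ other than $a$ is within distance $d-1$ of $C$, and therefore
misses $W$. By Lemma~\ref{lem:basic}(c), $C\cup V(R)$ contains an induced
$r$-vertex path $P_m$ with head $a$. Now apply induction to
$A_1',\dots,A_{m-1}'$ and $F\cup V(P_m)$.
\end{proof}

\subsection{Radius at least three}

A set $L$ \emph{links} two vertices if every cut separating them is crossed by
a copy of $H$ contained in $L$. For example, if each copy in a sequence of
copies of $H$ meets the next, then their union links any two of its vertices.

\begin{lemma}\label{lem:edge}
Let $uv$ be an edge of a tight counterexample. If $N(u)$ and $N(v)$ are heavy,
then some set of at most $3h$ vertices links $u$ and $v$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:legs} with $F=\{u,v\}$ and many sets equal to $N(v)$, and
use Ramsey's theorem to select $s$ paths with pairwise nonadjacent heads. This
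gives a copy $Q$ of $H$ centered at $v$ that avoids $u$ and whose tails miss
$u$. In the same way, $u$ is the center of a copy of $K_{1,hs}^{(r)}$ that
avoids $Q$ and whose tails miss $Q$.

Suppose that some $w\in V(Q)$ is adjacent to $s$ of these $hs$ heads. The
corresponding legs form one copy of $H$ with $u$ and another with $w$. These
two copies and $Q$ link $u$ and $v$.

Otherwise, at most $h(s-1)$ of the legs at $u$ have a neighbor in $Q$, so we
can choose $s-1$ of them that miss $Q$. We find one more leg inside $Q$. Let
$P$ be a leg of $Q$. If $u$ is adjacent to its head, use $P$. If not, use $v$
followed by the first $r-1$ vertices of $P$. We obtain a copy of $H$ centered
at $u$ and meeting $Q$, and the two copies link $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:links}
Suppose that $\rho\ge3$. Every tight counterexample $G$ has a vertex $x$, a
large set $C$ with $x\notin C$, and sets $L(c)$, $c\in C$, of at most $3\rho h$
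vertices each, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L(c)$ links $x$ and $c$ for every $c\in C$;
\item for every $f\in C$, the set $\{c\in C\mid f\in N[L(c)]\}$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:basic}(b) to $w(u)=\chi(B(u,\rho))$, obtaining a large set
$U$. The counterexample $G[U]$ has a large ball of radius $\rho$, with center
$x$, say. So $w$ is unbounded at $x$, and hence at every $u\in U$. This means
that $N(u)$ is heavy for every $u\in U$. Let $C$ be this ball with $x$ removed.
For $c\in C$, apply Lemma~\ref{lem:edge} in $G$ to the edges of a shortest
$x$--$c$ path of $G[U]$. The union $L(c)$ of the resulting sets satisfies~(i).

List $L(c)$ as $g_1(c),\dots,g_{3\rho h}(c)$, allowing repetitions. For each
index $t$ in turn, do the following. If there is a vertex $z$ for which
$C'=\{c\in C\mid z\in N[g_t(c)]\}$ is large, replace $C$ by
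$C'\setminus B(z,2)$. The new set $C$ is large because $\rho-1\ge2$, and it is
disjoint from $N[g_t(c)]\subseteq B(z,2)$ for every $c\in C$. Whether or not
such a $z$ exists, the set $\{c\in C\mid f\in N[g_t(c)]\}$ is now small for
every $f\in C$. This remains true as $C$ shrinks, so (ii) holds at the end.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Suppose that $\rho\ge3$. Let $G$ be tight, $C_0=V(G)$, and $\ell=3(k+1)$. For
$i=1,\dots,\ell$, apply Lemma~\ref{lem:links} to $G[C_{i-1}]$ to obtain $x_i$,
$C_i$, and sets $L_i(c)\subseteq C_{i-1}$. The vertices $x_i$ are distinct, so
by Lemma~\ref{lem:balanced} some displayed cut has at least $k+1$ of them on
each side. One side contains a large set $C\subseteq C_\ell$. Let $I$ consist
of $k+1$ indices $i$ with $x_i$ on the other side.

For $i\in I$ in decreasing order, choose $c_i\in C$ such that $L_i(c_i)$ misses
all the sets $L_j(c_j)$ chosen before. This is possible by~(ii), since those
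sets are finite and lie in $C_i$. By~(i), each $L_i(c_i)$ contains a copy of
$H$ crossing the cut. These $k+1$ copies are pairwise anticomplete, a
contradiction.
\end{proof}

\subsection{Radius two}\label{sec:two}

Assume from now on that $\rho=2$. Then every counterexample is tight, and $A$
is heavy exactly when $N[A]$ is large. We exclude two configurations and then
show that one of them occurs.

An \emph{arrow} of a cut is a pair $(u,A)$ such that $A\subseteq N(u)$ is heavy
and lies on the side not containing $u$.

\begin{lemma}\label{lem:arrows}
There is a constant $\ell_1$ such that no displayed cut of a counterexample has
arrows $(u_i,A_i)$, $i\in[\ell_1]$, with $N(u_i)\cap A_j$ light for all
$i\ne j$.
\end{lemma}
\begin{proof}
Take $M$ from Lemma~\ref{lem:array} for $m=\max\{k+1,s\}$. The vertices $u_i$
are distinct. If $\ell_1$ is large enough, then by Ramsey's theorem we may
assume that $F=\{u_1,\dots,u_M\}$ is independent. For $i\in[M]$, delete from
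$A_i$ the neighbors of the other vertices of $F$; it stays heavy. Apply
Lemma~\ref{lem:legs} to $F$ and these sets, each listed $M$ times. Arrange the
heads in an array whose $i$th row consists of those chosen for $A_i$. By
Lemma~\ref{lem:array}, some $k+1$ rows and $s$ columns have independent
entries. The corresponding paths and vertices $u_i$ form $k+1$ pairwise
anticomplete copies of $H$ crossing the cut, a contradiction.
\end{proof}

A \emph{multicover} of a set $C$ of \emph{length} $\ell$ consists of distinct,
pairwise nonadjacent vertices $x_1,\dots,x_\ell$ and disjoint sets
$D_1,\dots,D_\ell$, each covering $C$, such that $x_i$ is complete to $D_i$ and
misses $C$ and every $D_j$ with $j\ne i$.

\begin{lemma}\label{lem:multicover}
There is a constant $\ell_2$ such that no large set in a counterexample has a
multicover of length $\ell_2$.
\end{lemma}
\begin{proof}
Take $M$ from Lemma~\ref{lem:array} for $m=(k+1)h$, let $\ell_2=3M\omega^M$,
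and suppose that a large set $C$ has such a multicover. By
Lemma~\ref{lem:balanced}, we can keep a large subset of $C$ and $M\omega^M$
indices so that a displayed cut separates $C$ from all the remaining $x_i$. For
each $y\in C$ and each $i$, fix a neighbor $p_i(y)\in D_i$ of $y$.

We choose $c_1,\dots,c_M$ in $M$ rounds. In round $j$, take a clique
$K\subseteq C$ of size $\omega$. Each $p_i(y)$ has a nonneighbor in $K$. After
passing to a large subset of $C$, we may choose this nonneighbor to depend only
on $i$. Some $c_j\in K$ is chosen for at least a $1/\omega$ fraction of the
indices. Keep only those indices, and delete from $C$ the small sets $N[c_j]$
and $N[p_i(c_j)]$.

At least $M$ indices survive. The vertices $c_j$ are distinct and pairwise
nonadjacent, and for each surviving $i$, the vertex $p_i(c_j)$ is adjacent to
$c_{j'}$ exactly when $j'=j$. In particular, the vertices $p_i(c_j)$ are
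distinct. Applying Lemma~\ref{lem:array} to them gives a copy of
$K_{m,m}^{(2)}$ whose two classes of branch vertices, the $x_i$ and the $c_j$,
lie on opposite sides of the cut. It contains $k+1$ pairwise anticomplete
copies of $K_{h,h}^{(2)}$, each with an edge crossing the cut.

Since $H$ is a subgraph of $K_{h,h}$, the graph $K_{h,h}^{(2)}$ contains a copy
of $H^{(2)}$, and hence of $H$. By symmetry, each of its edges lies in a copy
of $H$. We obtain $k+1$ pairwise anticomplete crossing copies of $H$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Consider the statement that every counterexample has a clique of size $q$ whose
set of common neighbors is heavy. It is true for $q=1$, as $\rho=2$, and false
for $q=\omega$. Choose $q\ge1$ such that it is true for $q$ and false for
$q+1$. Fix a counterexample $G$ in which
\begin{equation}\label{eq:light}
 \text{the common neighbors of any clique of size $q+1$ form a light set.}
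\end{equation}

\smallskip\noindent\emph{Step 1: nested covers.}
Let $\ell$ be a sufficiently large constant. We construct large sets
$V(G)=C_0\supseteq C_1\supseteq\dots\supseteq C_\ell$ and, for each
$i\in[\ell]$, a clique $K_i\subseteq C_{i-1}$ of size $q$ and sets
$C_{i-1}\supseteq D_i^i\supseteq D_i^{i+1}\supseteq\dots\supseteq D_i^\ell$.
The clique $K_i$ will miss $C_i$ and be complete to $D_i^i$, and $D_i^j$ will
cover $C_j$.

At stage $j$, apply Lemma~\ref{lem:basic}(b) once for each $i<j$ to get a large
$X\subseteq C_{j-1}$ such that
\begin{equation}\label{eq:uniform}
 \text{for each $i<j$, the set $N(v)\cap D_i^{j-1}$ is heavy for all
 $v\in X$ or for no $v\in X$.}
\end{equation}
By the choice of $q$, the counterexample $G[X]$ has a clique
$K_j=\{x_j^1,\dots,x_j^q\}$ whose set $D_j^j$ of common neighbors in $X$ covers
a large set $Y\subseteq X\setminus N[K_j]$. For $y\in Y$ and $i<j$, let
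$t_i(y)$ be the least $t\in[q]$ such that $y$ has a neighbor in
$D_i^{j-1}\setminus N(x_j^t)$, and let $t_i(y)=0$ if there is no such $t$. Take
a large $C_j\subseteq Y$ on which every $t_i$ is constant, and call its value
the \emph{type} of the pair $(i,j)$.
\begin{itemize}
\item If the type is $t\ge1$, let $D_i^j=D_i^{j-1}\setminus N(x_j^t)$.
\item If the type is $0$, let $D_i^j$ consist of the vertices of $D_i^{j-1}$
complete to $K_j$, and let $Z_{i,j}=D_i^{j-1}\setminus D_i^j$. Then $Z_{i,j}$
misses $C_j$.
\end{itemize}
In both cases $D_i^j$ covers $C_j$, which completes stage $j$.

For a pair of type $0$, we also have that
\begin{equation}\label{eq:heavy}
 N(v)\cap Z_{i,j}\text{ is heavy for every }v\in D_j^j.
\end{equation}
Indeed, $x_j^1\in X$ is complete to $D_i^j$, which is heavy as it covers $C_j$.
So $N(v)\cap D_i^{j-1}$ is heavy by~\eqref{eq:uniform}. On the other hand,
$N(v)\cap D_i^j$ is complete to the clique $K_j\cup\{v\}$, so it is light
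by~\eqref{eq:light}.

\smallskip\noindent\emph{Step 2: a single type.}
By Ramsey's theorem, there are $\max\{12\ell_1,\ell_2\}$ indices all of whose
pairs have the same type $t$. If $t\ge1$, then the corresponding vertices
$x_i^t$ and sets $D_i^\ell$ form a multicover of $C_\ell$, contrary to
Lemma~\ref{lem:multicover}. So $t=0$. Keep $12\ell_1$ of these indices and
renumber them $1,\dots,12\ell_1$ in order. The following properties hold.
\begin{enumerate}[label=(Z\arabic*)]
\item The set $Z_{i,j}$ is complete to $K_p$ for $i\le p<j$, and misses $K_p$
for $p<i$ and for $p>j$.
\item The set $Z_{i,j}$ is heavy, and $N(v)\cap Z_{i,j}$ is heavy whenever
$v\in Z_{j,p}$ with $i<j<p$.
\item If $\{i,j\}\cap\{i',j'\}=\varnothing$, then $N(v)\cap Z_{i',j'}$ is light
for every $v\in Z_{i,j}$.
\end{enumerate}
Here (Z1) is immediate from the construction, and (Z2) follows
from~\eqref{eq:heavy}, as $D_j^j$ is nonempty and contains $Z_{j,p}$. For (Z3),
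if $j<i'$, then $Z_{i,j}$ misses $C_j\supseteq Z_{i',j'}$; the case $j'<i$ is
symmetric. Otherwise, both sets are complete to $K_p$ for $p=\max\{i,i'\}$, and
we apply~\eqref{eq:light} to $K_p\cup\{v\}$.

\smallskip\noindent\emph{Step 3: arrows.}
Write $x_i=x_i^1$, and apply Lemma~\ref{lem:balanced} to the $6\ell_1$ vertices
$x_i$ with $i$ odd. We get a displayed cut and $2\ell_1$ disjoint pairs $i<j$
of odd indices such that the cut separates $x_i$ from $x_j$. Note that the sets
$\{i,i+1,j,j+1\}$ of different pairs are disjoint.

For each pair we find an arrow by walking from $x_j$ to $x_i$ through
$Z_{j,j+1}$, $Z_{i+1,j}$, and $Z_{i,i+1}$, using (Z2) at each step. Let $S$ be
the side containing $x_j$.
\begin{enumerate}[label=(\alph*)]
\item If $Z_{j,j+1}\setminus S$ is heavy, it forms an arrow with $x_j$.
Otherwise, there is $u\in Z_{j,j+1}\cap S$.
\item If $(N(u)\cap Z_{i+1,j})\setminus S$ is heavy, it forms an arrow with
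$u$. Otherwise, there is $v\in Z_{i+1,j}\cap S$.
\item If $(N(v)\cap Z_{i,i+1})\setminus S$ is heavy, it forms an arrow with
$v$.
\item Otherwise, $Z_{i,i+1}\cap S$ is heavy, and it forms an arrow with $x_i$.
\end{enumerate}

Either $\ell_1$ of the arrows come from (a) and (d), or $\ell_1$ of them come
from (b) and (c). In the first case, they have the form $(x_p,A)$ with
$A\subseteq Z_{p,p+1}$, for distinct odd $p$. By (Z1), the vertex of each arrow
misses the sets of the others. In the second case, the vertex of each arrow has
a light set of neighbors in the set of every other arrow, by (Z3). Both cases
contradict Lemma~\ref{lem:arrows}.
\end{proof}

\end{document}
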